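# Deleting one term at a time: a short proof of the Kasman–Milson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasman and Milson showed that certain wave functions in Wilson's adelic Grassmannian are generating functions for the exceptional Hermite polynomials. We prove this by deleting terms from the classical Hermite series, one at a time, with first-order operators. One induction gives the wave function, its coefficients and all the normalising constants. No symmetric function theory is used and no determinant is evaluated. The same method gives short proofs of the theorems that Kasman and Milson deduce from the generating function, without Wilson's theorem on the bispectral involution.

## 1. The theorem

Define the Hermite polynomials $H_k(x,y)$ by
$$E=e^{xz+yz^2}=\sum_{k\ge0}H_k\,\frac{z^k}{k!}.$$
Unless stated otherwise, degrees, leading coefficients, primes and Wronskians refer to $x$, and $y$ is treated as a constant. Thus $H_k$ is monic of degree $k$.

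Let $\lambda$ be a partition of $N$ with $\ell$ nonzero parts. Put
$$m_i=\lambda_i-i\quad(i\ge1),\qquad M=\{m_1,m_2,\dots\},\qquad J=\mathbb Z\setminus M,$$
$$\kappa(m)=\prod_{i=1}^{\ell}(m-m_i),\qquad \kappa_N(n)=\prod_{i=1}^{N}(n-N-m_i).$$
Let $k_i=m_i+\ell$ for $1\le i\le\ell$. Then $J+\ell$ consists of the nonnegative integers other than $k_1,\dots,k_\ell$.

For $m\in J$, let $\tau$ and $H^\lambda_{m+N}$ be the monic multiples of
$$\operatorname{Wr}[H_{k_\ell},\dots,H_{k_1}]\qquad\text{and}\qquad \operatorname{Wr}[H_{k_\ell},\dots,H_{k_1},H_{m+\ell}]. \tag{1}$$
The $H^\lambda_n$ are the *exceptional Hermite polynomials* [GGM]. Put $R_m=H^\lambda_{m+N}/\tau$.

The space $W=\operatorname{span}\{z^m:m\in J\}$ is a point of the adelic Grassmannian $\mathrm{Gr}^{\rm ad}$. Its *wave function* at the KP times $(x,y,0,0,\dots)$ is the function
$$\Psi=(1+a_1z^{-1}+\dots+a_\ell z^{-\ell})\,E,\qquad a_i\in\mathbb C(x,y), \tag{2}$$
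that is *supported on $J$*, meaning that its Laurent series at $z=0$ contains only powers $z^m$ with $m\in J$ [SW, W]. Kasman and Milson define $\Psi$ by an equivalent Wronskian formula, which the proof will also give.

**Theorem 1** ([KM, Theorem 4.10]). *For every partition $\lambda$, the wave function exists, is unique, and satisfies*
$$\Psi=\sum_{m\in J}\frac{\kappa(m)}{(m+\ell)!}\,R_m\,z^m,\qquad z^N\tau\,\Psi=\sum_{n\in J+N}\frac{\kappa_N(n)}{n!}\,H^\lambda_n\,z^n .$$
*The sums may be extended to all $m\ge-\ell$ and all $n\ge0$, since $\kappa$ and $\kappa_N$ vanish at the added indices.*

Numbered results of [KM] refer to the arXiv version.

### Previous proofs

Kasman and Milson take the Wronskian formula for $\Psi$ from Sato theory and expand it by linearity. That step is short. To identify and normalise the coefficients they use Schur functions, the character expansion, the hook-length formula, and a theorem on inserting a row into a partition [KM, Section 2 and Theorem 4.2].

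A second route uses the action of vertex operators on Schur functions [MM, MKM]. The later papers [KM2, PK, KMG] build on the theorem. In particular, Paluso and Kasman [PK] rewrite $\Psi$ in terms of Calogero–Moser matrices.

### What is new

The theorems in this note are due to Kasman and Milson. The contribution is a simpler derivation.

Our proof of Theorem 1 keeps one step of theirs: a differential operator is applied to $E$ term by term. All the supporting theory is replaced by the observation that $\partial_x-f'/f$ kills $f$ and multiplies any other leading coefficient by a difference of degrees. This produces $\kappa(m)$ one factor at a time. The existence of the wave function and its Wronskian formula are proved along the way.

Section 2 contains the whole proof of Theorem 1. Section 3 shows that the omitted theory is not needed for the applications either. The saving in length is greatest there.

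The tools are classical. Factoring an operator into first-order pieces is standard [I, Chapter V]. It underlies Crum's transformation [C] and its use for exceptional polynomials in [GGM].

## 2. Proof of Theorem 1

For $f\ne0$ write $D_f=\partial_x-f'/f$. Its kernel consists of the constant multiples of $f$. We use one textbook fact, valid in any differential field.

**Fact.** *An operator of order less than $r$ that kills $r$ linearly independent functions is zero. Hence, if a monic operator $L$ of order $r$ kills these functions, then every operator that kills them has the form $QL$.*

For the first statement, let $f$ be one of the functions, write the operator as $B_1D_f$, and apply induction to $B_1$. For the second, divide by $L$ with remainder.

**Step 1: delete the terms.** Let dots denote lower powers of $x$ in the expansion at $x=\infty$. If $f$ is a rational function of degree $d$, then $f'/f=d/x+\cdots$, so
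$$D_f(ax^e+\cdots)=(e-d)\,a\,x^{e-1}+\cdots .$$
Define
$$A_0=1,\qquad f_j=A_{j-1}H_{k_j},\qquad A_j=D_{f_j}A_{j-1}\qquad(1\le j\le\ell).$$
By induction on $j$,
$$A_jH_k=(k-k_1)\cdots(k-k_j)\,x^{k-j}+\cdots . \tag{3}$$
Indeed, (3) shows that $f_{j+1}$ is nonzero of degree $k_{j+1}-j$. So the next step is defined, and it contributes the factor $k-k_{j+1}$.

The operator $A=A_\ell$ is monic of order $\ell$ and kills $H_{k_1},\dots,H_{k_\ell}$. By the Fact it is the only such operator.

**Step 2: identify the sum.** Put $B=\partial_x^\ell+a_1\partial_x^{\ell-1}+\dots+a_\ell$. Since $\partial_xE=zE$, the function (2) equals
$$z^{-\ell}BE=\sum_{k\ge0}\frac{BH_k}{k!}\,z^{k-\ell}.$$
This is supported on $J$ exactly when $B$ kills every $H_{k_i}$, that is, when $B=A$. So $\Psi$ exists, is unique, and equals $z^{-\ell}AE$.

**Step 3: identify the coefficients.** We have
$$\operatorname{Wr}[H_{k_\ell},\dots,H_{k_1},f]=\operatorname{Wr}[H_{k_\ell},\dots,H_{k_1}]\;Af, \tag{4}$$
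because the difference of the two sides has order less than $\ell$ in $f$ and kills every $H_{k_i}$. So for $m\in J$, the function $AH_{m+\ell}$ is a constant multiple of $R_m$. By (3), the constant is $\kappa(m)$. This proves the first formula.

Put $c_m=\kappa(m)/(m+\ell)!$ for $m\in J$, and $c_m=0$ otherwise. Since $m-m_i=m+i$ for $i>\ell$,
$$c_m=\frac{(m-m_1)\cdots(m-m_r)}{(m+r)!}\qquad(r\ge\ell,\ m\ge-r). \tag{5}$$
If $m\notin J$, both sides vanish, because $m=m_i$ for some $i\le r$. Taking $r=N$ and $n=m+N$ gives the second formula. ∎

**Agreement with the conventions of [KM].** Their definition of $\Psi$ is
$$z^{-\ell}\operatorname{Wr}[H_{k_\ell},\dots,H_{k_1},E]\big/\operatorname{Wr}[H_{k_\ell},\dots,H_{k_1}],$$
which equals $z^{-\ell}AE$ by (4).

Identity (4) holds at each stage of the induction. Telescoping and (3) therefore give
$$\operatorname{Wr}[H_{k_1},\dots,H_{k_\ell}]=f_1\cdots f_\ell=\prod_{i<j}(k_j-k_i)\,x^N+\cdots .$$
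So the Wronskians (1) are nonzero, of degrees $N$ and $m+N$. Their leading coefficients are $\Delta=\prod_{i<j}(k_i-k_j)$ and $\Delta\,\kappa(m)$, which are the explicit divisors used in [KM].

Kasman and Milson first introduce $\tau$ as the monic multiple of $\det(b_{\lambda_i-i+j})$, where $b_k=H_k/k!$. Since $b_k'=b_{k-1}$, this is the determinant $\operatorname{Wr}[b_{k_\ell},\dots,b_{k_1}]$ with its rows and columns reversed. So their $\tau$ is ours.

**Remark.** The proof used only that $\partial_xE=zE$ and that $H_k$ is monic of degree $k$. It applies unchanged to $E=\exp(xz+t_2z^2+t_3z^3+\cdots)$, with all KP times present.

## 3. The consequences

We now prove five results that [KM] derives from Theorem 1. The proofs there use Sato's formula, umbral operators, Wilson's involution theorem, generators for the stabiliser algebra of $W$, and a reindexing lemma. We need none of these.

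Division of operators is the usual device in this subject [BHY] and also appears in [KM]. The difference in §3.2 is that a count of the $N$ missing degrees replaces Wilson's theorem.

Let $\mathcal D_x=\mathbb C(x,y)[\partial_x]$ and $\mathcal D_z=\mathbb C[y,z^{\pm1}][\partial_z]$. Give $x,y,z$ the weights $1,2,-1$. Then $\tau$ has weight $N$ and $R_m$ has weight $m$. Write
$$\Phi=\tau\Psi E^{-1}=\sum_{j=0}^{\ell}\phi_j(x,y)\,z^{-j},\qquad \phi_0=\tau .$$
By Theorem 1, $\phi_j$ is a polynomial of weight $N-j$. Hence $\Phi$ is monic of degree $N$ in $x$.

The operator $X=\partial_z-2yz$ satisfies $XE=xE$. For $P=\sum_j z^jP_j(x,y)\in\mathbb C[x,y,z^{\pm1}]$, put $\widehat P=\sum_j z^jP_j(X,y)\in\mathcal D_z$, so that $\widehat PE=PE$. In particular, $K=\widehat\Phi$ is monic of order $N$, and
$$AE=z^\ell\Psi,\qquad KE=\tau\Psi. \tag{6}$$

### 3.1 Expansion in classical Hermite polynomials

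The operator $X$ has weight one, and it has degree one in the pair $(\partial_z,y)$. Therefore
$$K=\sum_{i+j\le N}K_{ij}\,y^jz^{i+2j-N}\partial_z^i,\qquad K_{ij}\in\mathbb C,\quad K_{0N}=(-2)^N.$$
Put $p_j(n)=\sum_iK_{ij}\,n(n-1)\cdots(n-i-2j+1)$.

**Theorem 2** ([KM, Theorem 4.15]). *Each $v_j=p_j/\kappa_N$ is a polynomial, with $v_0=1$ and $v_N\neq0$. For $n\in J+N$,*
$$H^\lambda_n=\sum_{j=0}^Nv_j(n)\,y^jH_{n-2j},$$
*where $v_j(n)=0$ if $n<2j$.*

*Proof.* By definition, $p_N\ne0$, and $p_j(n)=0$ for integers $0\le n<2j$. Comparing coefficients of $z^n/n!$ in $z^N\tau\Psi=z^NKE$ gives
$$\kappa_N(n)H^\lambda_n=\sum_{2j\le n}p_j(n)\,y^jH_{n-2j}\qquad(n\ge0).$$
The roots of $\kappa_N$ are distinct nonnegative integers. At each of them the left side is zero, so every $p_j$ vanishes there. Thus $\kappa_N$ divides $p_j$. Comparing coefficients of $x^n$ gives $p_0=\kappa_N$. ∎

### 3.2 The bispectral anti-isomorphism

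Let $V$ be the $\mathbb C[y]$-span of the $R_m$, and put
$$\mathcal A=\{\pi\in\mathcal D_z:\pi W[y]\subset W[y]\},\qquad \mathcal A^*=\{\sigma\in\mathcal D_x:\sigma V\subset V\}.$$
Laurent polynomial coefficients are automatic for an operator $\pi$ that preserves $W$. To see this, apply $\pi\circ z^a$, with $a$ large, to $1,z,z^2,\dots$ in turn.

**Theorem 3** ([KM, Theorem 5.6]). *The relation $\pi\Psi=\sigma\Psi$ defines an anti-isomorphism $\mathcal A\to\mathcal A^*$.*

*Proof.* Call $\pi\in\mathcal D_z$ and $\sigma\in\mathcal D_x$ *partners* if $\pi\Psi=\sigma\Psi$. Write $\pi z^n=\sum_m\pi_{mn}z^m$, where $(\pi_{mn})$ is a band matrix over $\mathbb C[y]$. By Theorem 1, being partners means
$$\sum_{n\in J}\pi_{mn}c_nR_n=\begin{cases}c_m\,\sigma R_m,&m\in J,\\ 0,&m\notin J.\end{cases} \tag{7}$$
The $R_n$ are independent over $\mathbb C[y]$. So (7) forces $\pi\in\mathcal A$ and $\sigma\in\mathcal A^*$, and by the Fact each partner determines the other. Products are reversed because $\mathcal D_x$ commutes with $\mathcal D_z$. It remains to show that partners exist.

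Let $\pi\in\mathcal A$. Then $\pi\Psi=PE$ with $P\in\mathbb C(x,y)[z^{\pm1}]$, and $\pi\Psi$ is supported on $J$. Hence $z^\ell P$ is polynomial in $z$, and $z^\ell\pi\Psi=BE$ for some $B\in\mathcal D_x$ that kills every $H_{k_i}$. By the Fact, $B=\sigma A$. By (6), $\pi\Psi=\sigma\Psi$.

Let $\sigma\in\mathcal A^*$. The coefficients of $\tau\sigma\Psi$ lie in $U=\tau V\subset\mathbb C[x,y]$. Hence $\tau\sigma\Psi=PE=\widehat PE$ with $P\in\mathbb C[x,y,z^{\pm1}]$.

The monic polynomials $H_n^\lambda$, together with the monomials $x^d$ of the $N$ missing degrees, form a $\mathbb C[y]$-basis of $\mathbb C[x,y]$. Expanding in this basis gives
$$E=E_U+\sum_d g_d(y,z)\,x^d,\qquad E_U\in U[[z]],\quad g_d=\frac{z^d}{d!}+O(z^{d+1}).$$
Both $KE$ and $\widehat PE$ have all their coefficients in $U$. So $K$ and $\widehat P$ both kill the $N$ independent series $g_d$. By the Fact, $\widehat P=\pi K$, and $\pi\in\mathcal D_z$ because $K$ is monic. By (6), $\sigma\Psi=\pi\Psi$. ∎

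### 3.3 Lowering operators

**Theorem 4** ([KM, Theorem 6.1]). *Suppose $q\ge1$ and $z^qW\subset W$. Let $L_q$ be the partner of $z^q$. Then $(M+q)\cap J$ has exactly $q$ elements $n_1,\dots,n_q$, and*
$$L_qR_m=\prod_{i=1}^q(m-n_i)\;R_{m-q}\quad(m\in J),\qquad L_qf=\frac{\operatorname{Wr}[R_{n_1},\dots,R_{n_q},f]}{\operatorname{Wr}[R_{n_1},\dots,R_{n_q}]}.$$

*Proof.* By (6), $L_qA=A\partial_x^q$, so $L_q$ is monic of order $q$. By (7), $L_qR_m=(c_{m-q}/c_m)R_{m-q}$, which is read as zero if $m-q\notin J$. Formula (5) with $r=\ell+q$ gives
$$\frac{c_{m-q}}{c_m}=\frac{\prod_{i\le\ell+q}(m-m_i-q)}{\prod_{i\le\ell}(m-m_i)}.$$
The roots of the numerator are the elements of $M+q$ that are at least $-\ell$. The roots of the denominator are the elements of $M$ that are at least $-\ell$. The hypothesis says that $M\subset M+q$. So the quotient is a monic polynomial of degree $q$ whose roots are simple and form the set $(M+q)\cap J$. Thus $L_q$ kills each $R_{n_i}$, and the Wronskian formula follows from the Fact. ∎

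### 3.4 Recurrence relations

**Theorem 5** ([KM, Theorem 6.7]). *Let $s\in\mathbb C[x,y]$ be homogeneous of weight $q$, with $sV\subset V$. Let $\pi$ be its partner. Then $\deg_y\pi\le q$, and for $m\in J$,*
$$sR_m=\sum_{n\in J}(-2y)^{m-n}\,\pi_{nm}(y)\,R_n=(-2y)^q\sum_{n\in J}\pi_{nm}\!\left(\tfrac1{4y}\right)R_n. \tag{8}$$
*Only the shifts $n-m\in\{-q,-q+2,\dots,q\}$ occur.*

As in [KM], we use orthogonality. There it is quoted for even partitions. We prove it for all partitions, using Crum's argument [C] on the shifted contour of [HHV].

*Proof.* Let $T=2y\partial_x^2+x\partial_x$, so that $TE=z\partial_zE$. Write $z^{-j}A_jE=PE$ with $P=1+\alpha z^{-1}+O(z^{-2})$, and put $u_j=-4y\alpha'$. Then
$$(z\partial_z-T-u_j)(PE)=(z\partial_zP-TP-4yzP'-u_jP)\,E.$$
The bracket on the right involves only $z^{-1},\dots,z^{-j}$. So the right side is $z^{-j}BE$ with $B$ of order less than $j$. The left side contains no power $z^{k_i-j}$ with $i\le j$, so $B$ kills $H_{k_1},\dots,H_{k_j}$. Hence $B=0$, which gives
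$$(T+u_j)A_jH_k=(k-j)A_jH_k. \tag{9}$$

Fix $y<0$ and a horizontal line $\Gamma$ that avoids the zeros and poles of all the $f_j$. Put
$$\langle f,g\rangle=\int_\Gamma fg\,e^{x^2/4y}\,dx\Big/\int_\Gamma e^{x^2/4y}\,dx .$$
Cauchy's theorem and classical Hermite orthogonality give $\langle H_a,H_b\rangle=\delta_{ab}(-2y)^aa!$.

The adjoint of $D=D_{f_j}$ is $D^\dagger=-\partial_x-f_j'/f_j-x/(2y)$. The operators $-2yD^\dagger D$ and $T+u_{j-1}-(k_j-j+1)$ differ by a function, and both kill $f_j$. So they are equal. By (9),
$$\langle A_jH_a,A_jH_b\rangle=\frac{b-k_j}{-2y}\,\langle A_{j-1}H_a,A_{j-1}H_b\rangle .$$
Iterating, and using $AH_{m+\ell}=\kappa(m)R_m$, we obtain
$$\langle R_m,R_n\rangle=\delta_{mn}\,(-2y)^m/c_m .$$

By (7), $c_n\langle R_m,sR_n\rangle=\pi_{nm}(-2y)^m$. So the coefficient of $R_n$ in $sR_m$ is
$$\frac{\langle R_m,sR_n\rangle}{\langle R_n,R_n\rangle}=(-2y)^{m-n}\pi_{nm}.$$
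This proves the first equality in (8) for $y<0$, and hence identically in $y$.

Comparing weights in (7) shows that $\pi_{nm}$ is a constant multiple of $y^{(q+n-m)/2}$, and is zero unless this exponent is a nonnegative integer. This gives the second equality. Finally, $sR_m$ has degree at most $m+q$, so (8) gives $\pi_{nm}=0$ for $n>m+q$. Every exponent is therefore at most $q$. Since $\pi$ is determined by its action on $W$, we get $\deg_y\pi\le q$. ∎

### 3.5 One-point conditions

We recall the definitions from [W]. A *one-point functional* is a finite linear combination of derivatives evaluated at a single point. Let $C$ have a basis of one-point functionals at $\zeta_1,\dots,\zeta_r$, and put $\rho(\xi)=\prod_i(\xi-\zeta_i)$. The spaces $\rho^{-1}\ker C$, with the kernel taken in $\mathbb C[\xi]$, are the points of $\mathrm{Gr}^{\rm ad}$.

The *stationary wave function* of such a point is $Q(t,\xi)e^{t\xi}/\rho(\xi)$, where $Q$ is monic of degree $r$ in $\xi$ and $C$ kills $Qe^{t\xi}$. Two points are related by Wilson's involution $\beta$ if their stationary wave functions differ by exchanging the two variables.

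Fix $y\in\mathbb C$. Let $W_y$ be the point defined by the functionals $f\mapsto\partial_z^{k_i}(e^{yz^2}f)|_{z=0}$. By the definition of $\Psi$, its stationary wave function is $e^{-yz^2}\Psi=\Phi e^{xz}/\tau$. Let $V_y$ be the span of the functions $R_m(\cdot,y)$.

**Theorem 6** ([KM, Proposition 4.19]). *The space $V_y$ is a point of $\mathrm{Gr}^{\rm ad}$, and $V_y=\beta(W_y)$.*

*Proof.* The space $U_y=\tau V_y$ has codimension $N$ in $\mathbb C[x]$. Let $C$ be the $N$-dimensional space of linear functionals that vanish on it.

We have $V_y=A\,\mathbb C[x]$. For $\ell\ge1$, variation of constants solves $Af=g$ by $f=\sum_iH_{k_i}\int g\,w_i/\tau$, where the $w_i$ are polynomials. So $V_y\supset\tau\mathbb C[x]$ and $U_y\supset\tau^2\mathbb C[x]$. These inclusions are trivial for $\ell=0$. Hence each $\theta\in C$ is a sum $\sum_\zeta\theta_\zeta$ of one-point functionals, and $\theta(e^{xz})=\sum_\zeta h_\zeta(z)e^{\zeta z}$ with polynomials $h_\zeta$.

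The operator $\Lambda=\sum_jz^{-j}\phi_j(\partial_z,y)$ is monic of order $N$. The series $\Lambda e^{xz}=\Phi e^{xz}=e^{-yz^2}\tau\Psi$ has its coefficients in $U_y$. So the injective map $\theta\mapsto\theta(e^{xz})$ sends $C$ into the solution space of $\Lambda$. By dimension it is onto.

Distinct exponentials are independent over $\mathbb C(z)$, so each $h_\zeta e^{\zeta z}$ is itself a solution. Thus each $\theta_\zeta$ lies in $C$. Hence $C$ has a basis of one-point functionals, say at $\zeta_1,\dots,\zeta_N$.

Now delete the corresponding solutions of $\Lambda$ one at a time, as in Section 2 but in the variable $z$. The function deleted at step $i$ is $r_i(z)e^{\zeta_iz}$, where $r_i$ is rational, and is nonzero by the Fact. So $\Lambda$ is a product of factors $\partial_z-\zeta_i-\partial_zr_i/r_i$. Letting $z\to\infty$ in the coefficients gives $\tau=\prod_i(x-\zeta_i)$.

Therefore $V_y=\tau^{-1}\ker C$ is a point of $\mathrm{Gr}^{\rm ad}$. Since $\Phi$ is monic of degree $N$ in $x$ and $C$ kills $\Phi e^{xz}$, its stationary wave function is $\Phi e^{xz}/\tau$ with $(t,\xi)=(z,x)$. ∎
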